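# The classification of embeddings of 3-manifolds in the 6-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to isotopy, the smooth embeddings in $S^6$ of every compact 3-manifold. The manifold may have any number of components, and they need not be orientable. This extends the theorems of Skopenkov (one closed orientable component) and Avvakumov (two closed orientable components). In particular, the embeddings of a closed connected non-orientable 3-manifold $M$ correspond bijectively to $H^2(M;\mathbb Z_2)$.

## 1. Introduction

Manifolds and embeddings are smooth. We write $E^6(M)$ for the set of isotopy classes of embeddings $M\to S^6$.

### 1.1. Previous results

* Haefliger proved that $E^6(S^3)\cong\mathbb Z$ and classified links of 3-spheres in $S^6$ [H1, H2, H3].
* Skopenkov [Sk] treated closed connected orientable $M$. The Whitney invariant maps $E^6(M)$ onto $H_1(M)$. The fibre over $u$ is $\mathbb Z/d$, where $d$ is the divisibility of $u$ modulo torsion.
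* Avvakumov [Av] treated two closed orientable components. Four Whitney invariants map $E^6(M_1\sqcup M_2)$ onto $H_1(M_1)^2\times H_1(M_2)^2$. The group $E^6(S^3\sqcup S^3)$ acts transitively on each fibre, and he found the stabilizers.

There are two related results. For manifolds that immerse in $\mathbb R^4$, Fresse, Turchin and Willwacher [FTW] give a finite-to-one invariant of embeddings modulo immersions. For closed connected non-orientable $d$-manifolds, embeddings in $\mathbb R^{2d}$ are classified when $d\ge4$ (Haefliger, Bausum, Rigdon; see the introduction of [Y]).

We remove both hypotheses of Avvakumov's theorem: the number of components and their orientability. To my knowledge, the classification is new for three or more general components, and whenever a closed component is non-orientable, even if $M$ is connected.

### 1.2. The primary invariant

Let $M=M_1\sqcup\dots\sqcup M_n$, where the $M_i$ are closed connected 3-manifolds. Let $\mathcal O$ and $\mathcal N$ be the sets of indices of the orientable and non-orientable components. Orient the orientable ones. Put $w=w_1(M)$ and

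$$(A_i,\Gamma_i)=\begin{cases}(\mathbb Z,\mathbb Z),&i\in\mathcal O,\\(\mathbb Z_2,\mathbb Z_4),&i\in\mathcal N,\end{cases}\qquad A_{ijk}=A_i\otimes A_j\otimes A_k,\qquad H=\bigoplus_iA_ie_i.$$

Each $M_i$ has a fundamental class $[M_i]\in H_3(M_i;A_i)$. Fix an oriented ball $B_i\subset M_i$, compatible with the orientation if $i\in\mathcal O$.

Let $\omega$ be the orientation line bundle of $M$, and let $\nu=\mathbb R^2\oplus\omega$. Let $U$ be the disc bundle of $\nu$, and $Y=\bigsqcup Y_i$ its sphere bundle. Let $\sigma:M\to Y$ be the section $(1,0,0)$. We omit pullbacks along $Y\to M$ from the notation.

Fix an orientation and a spin structure $\mathfrak s$ on $U$. The fibres over $B_i$ are then oriented. The boundary of one of them is the *meridian* $\mathfrak m_i$.

A *tube* for an embedding $f:M\to S^6$ is an embedding $F:U\to S^6$ that extends $f$ and preserves the orientation and the spin structure. Its *exterior* is $C_F=S^6\setminus\operatorname{int}F(U)$. There are unique classes $\xi_j\in H^2(C_F;A_j)$ with $\xi_j(\mathfrak m_i)=\delta_{ij}$. Define

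$$L_{ij}(f)=(F\sigma|_{M_i})^*\xi_j\in H^2(M_i;A_j),\qquad L(f)=(L_{ij}(f))_{1\le i,j\le n}.$$

Section 2 justifies these definitions and shows that $L(f)$ is an isotopy invariant.

### 1.3. The secondary invariants

Let $G$ be the group of families

$$r_p\in\mathbb Z\ \ (p\in\mathcal O),\qquad \lambda_{pq}\in A_p\otimes\Gamma_q\ \ (p\ne q),\qquad \mu_{pqs}\in A_{pqs}\ \ (p<q<s)$$

such that $\lambda_{pq}\equiv\lambda_{qp}\pmod 2$. Write $G_n$ for this group when $\mathcal N=\emptyset$. Reducing coefficients and forgetting $r_p$ for $p\in\mathcal N$ gives an epimorphism $\rho:G_n\to G$.

Let $X$ be a closed spin 6-manifold with a class $\xi=(\xi_1,\dots,\xi_n)\in H^2(X;H)$. Define $\wp\xi_q\in H^4(X;\Gamma_q)$ to be the cup square if $q\in\mathcal O$, and the Pontryagin square if $q\in\mathcal N$. The numbers

$$r_p=\frac{\langle4\xi_p^3-p_1(X)\xi_p,[X]\rangle}{24},\qquad \lambda_{pq}=\langle\xi_p\,\wp\xi_q,[X]\rangle,\qquad \mu_{pqs}=\langle\xi_p\xi_q\xi_s,[X]\rangle$$

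form an element $\gamma(X,\xi)\in G$, by Proposition 3.1.

Let $g$ be a link of $n$ three-spheres in $S^6$. Frame it, and let $X_g$ be the result of surgery on it. Put $\kappa(g)=\gamma(X_g,\xi)\in G_n$, where $\xi$ is the integral basis dual to the meridians. Then $\kappa$ is an isomorphism from the group of links to $G_n$. This is Haefliger's classification in Wall's coordinates [W1], and we reprove it in Section 6. Up to signs, $r_p$ is the Haefliger invariant, $\lambda_{pq}$ is the linking coefficient, and $\mu_{pqs}$ is the triple linking number.

We write $f\#g$ for the componentwise embedded connected sum, formed at the oriented balls $B_i$.

Define elements $b_{ijk}\in G$, symmetric in $i,j,k$, as follows. Coordinates that are not mentioned are zero.

* For $p<q<s$, the element $b_{pqs}$ has $\mu_{pqs}=1$.
* For $p\neq q$, the element $b_{pqq}$ has $\lambda_{pq}=2$.
* The element $b_{ppp}$ has $r_p=1$ if $p\in\mathcal O$, and is zero if $p\in\mathcal N$.

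If one of the indices lies in $\mathcal N$, then $2b_{ijk}=0$. So $b_{ijk}$ can be multiplied by elements of $A_{ijk}$.

Given a family $L=(L_{ij})$, let $S_L\subset G$ be generated by the elements

$$\tau_{ij}(\alpha)=\sum_{k=1}^n\langle\alpha L_{ik},[M_i]\rangle\,b_{ijk}+\varepsilon_{ij}(\alpha),\qquad 1\le i,j\le n,\quad\alpha\in H^1(M_i;A_j),$$

where

$$\varepsilon_{ij}(\alpha)=\begin{cases}\langle\alpha^3,[M_i]\rangle\,b_{ijj},&i\in\mathcal O,\ j\in\mathcal N,\\ \langle\alpha w^2,[M_i]\rangle\,b_{iij},&i\in\mathcal N,\ j\in\mathcal O,\\0,&\text{otherwise.}\end{cases}$$

### 1.4. Results

**Theorem 1.** *Let $M$ be any closed 3-manifold, with the notation above.*

**(I)** *A family $L\in\bigoplus_{i,j}H^2(M_i;A_j)$ equals $L(f)$ for some embedding $f$ if and only if*

$$\langle wL_{pq},[M_p]\rangle=\langle wL_{qp},[M_q]\rangle\in\mathbb Z_2\qquad\text{for all distinct }p,q\in\mathcal N.\tag{1}$$

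**(II)** *We have $L(f)=L(f')$ if and only if $f'$ is isotopic to $f\#g$ for some link of spheres $g$.*

**(III)** *The embeddings $f\#g$ and $f\#g'$ are isotopic if and only if $\rho(\kappa(g)-\kappa(g'))\in S_{L(f)}$.*

*Consequently there is a bijection*

$$E^6(M)\longleftrightarrow\coprod_{L\text{ satisfying }(1)}G/S_L.$$

The proof also gives a complete invariant on each fibre of $L$, in terms of characteristic numbers: see (8).

If $M$ is orientable, condition (1) is empty and all $\varepsilon_{ij}$ vanish. For $n=2$, in the coordinates $(\lambda_{12},\lambda_{21},r_1,r_2)$, we get

$$\tau_{11}(\alpha)=(0,\,2\alpha L_{12},\,\alpha L_{11},\,0),\qquad \tau_{12}(\alpha)=(2\alpha L_{12},\,2\alpha L_{11},\,0,\,0),$$

and two symmetric families. These are Avvakumov's four families of generators (see §7.2).

**Corollary 2.**

1. *If $M$ is closed, connected and non-orientable, then $L:E^6(M)\to H^2(M;\mathbb Z_2)$ is a bijection. Connected sum with a knot $S^3\to S^6$ never changes the isotopy class.*
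2. *If $M_1,M_2$ are closed, connected and non-orientable, then $|E^6(M_1\sqcup M_2)|=4^{\beta_1+\beta_2}$, where $\beta_i=\dim H_1(M_i;\mathbb Z_2)$.*
3. *For closed $M$, the set $E^6(M)$ is finite if and only if no component is orientable.*

Components with boundary are easy to add.

**Theorem 3.** *Let $M$ be closed, and let $M'$ be a compact 3-manifold all of whose components have non-empty boundary. Then*

$$E^6(M\sqcup M')\to E^6(M)\times H^2(M';H),\qquad f\mapsto\big(f|_M,\ (f|_{M'})^*\xi\big),$$

*is a bijection. Here $\xi\in H^2(S^6\setminus f(M);H)$ is the class of §1.2.*

### 1.5. Method and quoted results

We compare exteriors by spin bordism over $K=K(H,2)$. For $H=\mathbb Z$, this idea is due to Skopenkov and Kreck [Sk, §2] and comes from modified surgery [K]. Here a direct argument with the Whitney trick replaces the surgery obstruction theory. The stabilizer is then computed from characteristic numbers of $Y\times S^1$.

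Besides general position, obstruction theory and the Whitney trick [M2, §6], we use the following facts. We write $\Omega_*$ for spin bordism.

**(T1)** For $d=0,\dots,7$, the groups $\Omega_d$ are $\mathbb Z,\mathbb Z_2,\mathbb Z_2,0,\mathbb Z,0,0,0$, and $\Omega_4$ is generated by the K3 surface [M1]. In the Atiyah–Hirzebruch spectral sequence, $d_2:E^2_{a,1}\to E^2_{a-2,2}$ is dual to $Sq^2$. The differential $d_2:E^2_{a,0}\to E^2_{a-2,1}$ is reduction mod 2 followed by the dual of $Sq^2$ [T].

**(T2)** Let $Q=K(\mathbb Z_2,2)$, with fundamental class $x$. Up to degree 8, $H^*(Q;\mathbb Z_2)$ is polynomial on $x$, $y=Sq^1x$ and $z=Sq^2y$ [Se]. For $d=2,\dots,7$, the groups $H_d(Q;\mathbb Z)$ are $\mathbb Z_2,0,\mathbb Z_4,\mathbb Z_2,\mathbb Z_2,\mathbb Z_2$, and $\wp x:H_4(Q)\to\mathbb Z_4$ is an isomorphism [EM].

The Pontryagin square reduces mod 2 to the cup square. On the reduction of an integral class it is the cup square mod 4. It satisfies $\wp(a+b)=\wp a+\wp b+\iota(ab)$, where $\iota$ is induced by $\mathbb Z_2\hookrightarrow\mathbb Z_4$.

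**(T3)** Let $V$ be a compact spin manifold of dimension at least $2k$, with a map to a connected complex $K'$ with finite skeleta. Interior surgeries compatible with these data make $V\to B\mathrm{Spin}\times K'$ a $k$-connected map [W2, Chapter 1].

**(T4)** A closed 2-connected 6-manifold is diffeomorphic to $S^6$ or to a connected sum of copies of $S^3\times S^3$. A compact 3-connected 8-manifold with non-empty 2-connected boundary is obtained from $D^8$ by attaching 4-handles [Sm].

**(T5)** Concordant embeddings of a closed manifold in codimension at least 3 are isotopic [Hu].

## 2. Tubes and exteriors

Let $M^\circ=M\setminus\bigcup\operatorname{int}B_i$. It has the homotopy type of a 2-complex.

To *twist* a tube is to precompose it with an orthogonal automorphism of $\nu$ that is the identity over $M^\circ$. Up to homotopy, such an automorphism is given by integers $k_i\in\pi_3(SO(3))=\mathbb Z$, one for each $B_i$.

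**Lemma 2.1.** *The manifold $U$ is orientable and spin. Every embedding has a tube. A twist of a tube is a tube, and any two tubes for the same embedding differ by an ambient isotopy and a twist.*

*Proof.* Wu's formula gives $w_2(M)=w^2$. Hence $w_1(U)=w_2(U)=0$, and the normal bundle $\nu_f$ of any embedding has $w_1=w$ and $w_2=0$, as does $\nu$.

So $\nu_f\otimes\omega$ and $\nu\otimes\omega$ are orientable and have the same $w_2$. Since $\pi_2(SO(3))=0$, oriented rank 3 bundles over a 3-complex are classified by $w_2$. Therefore $\nu_f\cong\nu$. Multiplying by $-1$ over some components, we obtain an orientation-preserving tubular neighbourhood $U\to S^6$.

Up to ambient isotopy, two such neighbourhoods differ by a section $a$ of the bundle $SO(\nu)$. Let $\Delta(a)\in H^1(M;\mathbb Z_2)$ be the primary difference between $a$ and the identity section. Since $\pi_1(SO(3))\to\pi_1(SO(6))$ is an isomorphism, $a$ changes spin structures by $\Delta(a)$.

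Since $\pi_2(SO(3))=0$, every class occurs as $\Delta(a)$. For the same reason, $\Delta(a)=0$ if and only if $a$ is homotopic to the identity over $M^\circ$. The assertions follow. ∎

The space $U$ is obtained from $Y$ by attaching cells of dimension at least 3. The Thom isomorphism with twisted coefficients gives

$$H_3(U,Y;\mathbb Z)=H,\qquad\partial e_i=[\mathfrak m_i].\tag{2}$$

Hence $C_F$ is simply connected, and $H_2(C_F)=H_3(S^6,C_F)=H$ is generated by the meridians. This proves the existence and uniqueness of $\xi=(\xi_j)\in H^2(C_F;H)$.

A twist changes neither $\xi$ nor $F\sigma|_{M^\circ}$, and $H^2(M;H)\to H^2(M^\circ;H)$ is injective. By Lemma 2.1 and isotopy extension, $L(f)$ is a well-defined isotopy invariant.

We next describe the cohomology of $Y$. We need the following classical formula, and include a proof.

**Lemma 2.2.** *For a reduced mod 2 class $a$ of degree 1, its suspension satisfies $\wp(\Sigma a)=\iota\Sigma(a^3)$.*

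*Proof.* It suffices to treat the generator for $\mathbb{RP}^\infty$, the loop space of $Q$. The class $\Sigma a$ is represented by the evaluation map $\Sigma\mathbb{RP}^\infty\to Q$. The homotopy fibre of this map is the join $\mathbb{RP}^\infty*\mathbb{RP}^\infty$ [G], which is 2-connected with $\pi_3=\mathbb Z_2$.

By the relative Hurewicz theorem, $H_4(Q,\Sigma\mathbb{RP}^\infty)=\mathbb Z_2$. So $H_4(\Sigma\mathbb{RP}^\infty)\to H_4(Q)=\mathbb Z_4$ is non-zero, and $\wp(\Sigma a)\ne0$. The only non-zero element of $H^4(\Sigma\mathbb{RP}^\infty;\mathbb Z_4)=\operatorname{Hom}(\mathbb Z_2,\mathbb Z_4)$ is $\iota\Sigma(a^3)$. ∎

The quotient $Y_i/\sigma(M_i)$ is the Thom space of $\mathbb R\oplus\omega$ over $M_i$. This is the suspension of the Thom space of $\omega$. Let $a$ be the Thom class of $\omega$ with coefficients in $A_i$. Let $\theta_i\in H^2(Y_i;A_i)$ be the pullback of $\Sigma a$, with the sign chosen so that $\theta_i(\mathfrak m_i)=1$.

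Cup products vanish in a suspension, and $a^2=wa$ mod 2. Therefore

$$\sigma^*\theta_i=0,\quad\theta_i^2=0,\qquad\text{and for }i\in\mathcal N:\quad Sq^1\theta_i=w\theta_i,\quad\wp\theta_i=\iota(w^2\theta_i).\tag{3}$$

For a degree 3 class $v$ on $M_i$, we have $\langle\theta_iv,[Y_i]\rangle=\pm\langle v,[M_i]\rangle$, with a sign independent of $v$.

For any family $L$, define $\xi^L\in H^2(Y;H)$ by

$$\xi^L_j|_{Y_i}=\delta_{ij}\theta_i+L_{ij}.$$

Fix a map $\phi_L:Y\to K$ representing it. We identify $Y$ with $\partial C_F$ by $F$.

**Lemma 2.3.** *Let $F$ be a tube for $f$. The map $\phi_L$ extends over $C_F$ if and only if $L=L(f)$. Every extension represents $\xi$.*

*Proof.* By the Serre spectral sequence, a degree 2 class on $Y_i$ that vanishes on the fibre comes from $M_i$. So a degree 2 class is determined by its value on $\mathfrak m_i$ and its pullback by $\sigma$. Thus $\xi|_Y=\xi^{L(f)}$, and $\phi_{L(f)}$ extends.

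Conversely, an extension of $\phi_L$ takes the value $e_i$ on $\mathfrak m_i$, so it represents $\xi$. Pulling back by $\sigma$ gives $L(f)=L$. ∎

## 3. Spin bordism of $K$

For a closed spin 6-manifold $X$ and $\xi\in H^2(X;H)$, put $c_p=\langle\xi_p^3,[X]\rangle\in A_p$ and

$$\chi(X,\xi)=\Big(\sum_pc_pe_p,\ \gamma(X,\xi)\Big).$$

These characteristic numbers depend only on the oriented bordism class over $K$. In particular, they do not depend on the spin structure.

**Proposition 3.1.**

(a) *A class $[X,\xi]\in\Omega_5(K)$ is zero if and only if $\langle\xi_pSq^1\xi_q,[X]\rangle=0$ for all $p<q$ in $\mathcal N$.*

(b) *The map $\chi$ is an isomorphism $\Omega_6(K)\to H\oplus G$.*

Groups of this kind appear in Zhubr's classification of 6-manifolds [Z]. We give a computation in our coordinates.

*Proof.* Write $K=\prod K_p$, where $K_p=\mathbb{CP}^\infty$ for $p\in\mathcal O$ and $K_p=Q$ for $p\in\mathcal N$. For $d=5,6$, the stable splitting of a product gives

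$$\Omega_d(K)=\bigoplus_{\emptyset\neq\Lambda\subset\{1,\dots,n\}}\widetilde\Omega_d\Big(\bigwedge_{p\in\Lambda}K_p\Big).$$

Each of our characteristic numbers factors through the summand given by the indices it involves. So we treat the summands separately, using (T1) and (T2).

The terms that can be non-zero are $E_{5,0},E_{4,1},E_{3,2}$ in degree 5, and $E_{6,0},E_{5,1},E_{4,2},E_{2,4}$ in degree 6.

*One factor $\mathbb{CP}^\infty$.* Let $u$ generate $H^2$. Odd homology vanishes. Since $Sq^2u=u^2$, the differential $E^2_{4,1}\to E^2_{2,2}$ is injective. Hence $\widetilde\Omega_5=0$.

The number $r$ is an integer, because it is the index of the Dirac operator twisted by the line bundle with Chern class $u$. The pair $(c,r)$ takes the following values:

* $(1,0)$ on $\mathbb{CP}^3$;
* $(6,1)$ on $(S^2)^3$, with $u$ the sum of the three generators;
* $(0,2)$ on $\mathrm{K3}\times S^2$.

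So $r$ maps $\ker c$ onto $\mathbb Z$. By the spectral sequence, $\mathrm{K3}\times S^2$ generates a subgroup of index at most 2 in $\ker c$. The map $r$ is injective and even on this subgroup, so it is odd on the other coset. Therefore $(c,r):\widetilde\Omega_6(\mathbb{CP}^\infty)\to\mathbb Z^2$ is an isomorphism.

*One factor $Q$.* In degrees 5, 6 and 7, mod 2 cohomology has bases $\{xy,z\}$, $\{x^3,y^2\}$ and $\{x^2y,xz\}$. The operation $Sq^1$ kills $xy+z$, $y^2$ and $x^2y$.

Let $a_d$ generate $H_d(Q;\mathbb Z)$. For $d=5,6,7$, its reduction mod 2 is non-zero. This reduction is a Bockstein, so it vanishes on $\ker Sq^1$. Hence

$$z(a_5)=x^3(a_6)=xz(a_7)=1,\qquad x^2y(a_7)=0.$$

We also have

$$Sq^2x=x^2,\qquad Sq^2y=z,\qquad Sq^2(x^2)=y^2,\qquad Sq^2(xy)=x^2y+xz.$$

Thus $d_2$ is injective on $E^2_{4,1}$ and $E^2_{5,0}$, and maps onto $E^2_{3,2}$ and $E^2_{4,2}$. The group $E^2_{5,1}=\mathbb Z_2^2$ has non-zero incoming and outgoing differentials, so $E^3_{5,1}=0$. It follows that $\widetilde\Omega_5(Q)=0$, and that the kernel of $c:\widetilde\Omega_6(Q)\to\mathbb Z_2$ is generated by $\mathrm{K3}\times S^2$.

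The substitution $u\mapsto-u$ changes the signs of $c$ and $r$, so it acts as $-1$ on $\widetilde\Omega_6(\mathbb{CP}^\infty)$. It does not change the image in $\widetilde\Omega_6(Q)$. Hence this image is killed by 2. But $\mathrm{K3}\times S^2$ is divisible by 2 in $\widetilde\Omega_6(\mathbb{CP}^\infty)$, so it vanishes in $\widetilde\Omega_6(Q)$. Thus $c$ is injective, and $\mathbb{CP}^3$ shows that it is onto.

*Two factors $K_p\wedge K_q$.* This space is 3-connected, so $E_{3,2}=E_{2,4}=0$. The Künneth formula gives

$$H_5=\operatorname{Tor}(A_p,A_q),\qquad H_6=(A_p\otimes\Gamma_q)\oplus(\Gamma_p\otimes A_q).$$

The two coordinates on $H_6$ are $\lambda_{pq}$ and $\lambda_{qp}$. Mod 2 cohomology in degree 4 is generated by $\xi_p\xi_q$, and

$$Sq^2(\xi_p\xi_q)=\xi_p^2\xi_q+\xi_p\xi_q^2+Sq^1(\xi_pSq^1\xi_q).$$

The last term vanishes on integral classes. So $d_2:H_6\to E^2_{4,1}=\mathbb Z_2$ is the surjection $\lambda_{pq}+\lambda_{qp}$ mod 2. The same formula shows that $E^3_{4,2}=0$.

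A basis of mod 2 cohomology in degree 5 consists of $y\times\xi_q$ (if $p\in\mathcal N$) and $\xi_p\times y$ (if $q\in\mathcal N$). We have $Sq^2(y\times\xi_q)=z\times\xi_q+y\times\xi_q^2$, and symmetrically. So $d_2$ sends the corresponding classes $a_5\times e_q$ and $e_p\times a_5$ to the dual basis. Hence $E^3_{5,1}=0$.

Therefore $\widetilde\Omega_6$ is the subgroup of $H_6$ defined by $\lambda_{pq}\equiv\lambda_{qp}\pmod2$, and $\widetilde\Omega_5$ injects into $H_5$.

The group $H_5$ is zero unless $p,q\in\mathcal N$, when it is $\mathbb Z_2$. In that case its generator has non-zero reduction mod 2 and vanishes on $Sq^1(\xi_p\xi_q)$. So it is detected by $\xi_pSq^1\xi_q$.

*Three or more factors.* A smash product of three factors is 5-connected. Its group $\widetilde\Omega_6=H_6$ is identified with $A_{pqs}$ by $\mu_{pqs}$. A smash product of more factors is 7-connected and contributes nothing. ∎

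## 4. From bordism to isotopy

Fix $L$, and write $\phi=\phi_L$. A *filling* is a compact spin 6-manifold $C$ with spin boundary $-Y$, together with an extension $\psi:C\to K$ of $\phi$. By Lemma 2.3, an exterior becomes a filling, after a choice of $\psi$, exactly when $L(f)=L$.

For two fillings, put

$$d(C,C')=\chi\big(C'\cup_Y-C,\ \psi'\cup\psi\big)\in H\oplus G.$$

Let $d_G$ denote the component in $G$.

We use the usual cut-and-paste relation. If $V_0,V_1,V_2$ are compact oriented manifolds over $K$ with the same boundary and boundary map, then in oriented bordism

$$[V_2\cup-V_0]=[V_2\cup-V_1]+[V_1\cup-V_0].\tag{4}$$

In particular, $d(C,C)=0$ and $d(C,C'')=d(C,C')+d(C',C'')$.

**Lemma 4.1.** *Let $J$ be a point or $[0,1]$. Let $V$ be a compact spin manifold of dimension $6+\dim J$, with $Y\times J\subset\partial V$. Let $\psi:V\to K$ restrict to $\phi\circ\mathrm{pr}$ on $Y\times J$. After interior spin surgeries on $V$ over $K$, the manifold*

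$$X=(U\times J)\cup_{Y\times J}V$$

*is 2-connected, and every link of 3-spheres in its interior can be isotoped into the interior of $V$.*

*Proof.* By (T3), we can make $V$ simply connected and $\psi_*:H_2(V)\to H$ an isomorphism. The pair $(X,V)$ is 2-connected, so $X$ is simply connected. By (2), the composite

$$H=H_3(X,V)\xrightarrow{\ \partial\ }H_2(V)\xrightarrow{\ \psi_*\ }H$$

is the identity. So $\partial$ is an isomorphism. It follows that $H_2(X)=0$, and that $H_3(X)\to H_3(X,V)$ is zero.

The latter map records the intersection numbers with the submanifolds $M_i\times J$, taken in $A_i$. Make the link transverse to $M\times J$. The intersection points of each sphere with each $M_i\times J$ can then be divided into pairs. For $i\in\mathcal O$, we take the points in each pair to have opposite signs.

Join the two points of a pair by an arc in the sphere and an arc in $M_i\times J$, avoiding the other intersection points. For $i\in\mathcal N$, choose the second arc so that the signs are opposite when the normal bundle of $M_i\times J$ is oriented along it. This is possible because that bundle is non-orientable and $M_i$ is connected.

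The two arcs bound a disc, since $X$ is simply connected. We have $\dim X\ge6$, and both the link and $M\times J$ have codimension at least 3. By general position, the disc is embedded and its interior misses both. The Whitney trick removes the pair by an isotopy of the link.

After finitely many steps the link misses $M\times J$. Push it radially out of $U\times J$. ∎

**Proposition 4.2.** *For every filling $C$ there are an embedding $f$ with $L(f)=L$, a tube $F$, and a filling $(C_F,\psi)$ such that $d(C,C_F)=0$.*

*Proof.* Apply Lemma 4.1 with $J$ a point and $V=C$. By (T4), surgery on a framed link of 3-spheres turns $X$ into $S^6$. Move this link into the interior of $V$ and perform the surgeries there.

The spin structure extends over their traces because $S^3$ is simply connected. The map to $K$ extends because $\pi_3(K)=0$. We obtain a filling $C'$, bordant to $C$ over $K$ relative to the boundary, and an orientation-preserving diffeomorphism $U\cup C'\cong S^6$.

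The spin structure $\mathfrak s$ extends over $U\cup C'$. So the inclusion of $U$ is a tube for the zero section $f$. Lemma 2.3 gives $L(f)=L$. ∎

**Proposition 4.3.** *Let $F,F'$ be tubes for $f,f'$. If $d((C_F,\psi),(C_{F'},\psi'))=0$ for some extensions $\psi,\psi'$ of $\phi$, then $f$ and $f'$ are isotopic.*

*Proof.* By Proposition 3.1(b), the manifold $C_{F'}\cup(Y\times[0,1])\cup-C_F$ bounds a spin 7-manifold $V$ over $K$. Apply Lemma 4.1 with $J=[0,1]$. We get a 2-connected manifold $X$ with boundary $S^6\sqcup-S^6$. It contains $M\times[0,1]$, with ends $f$ and $f'$.

Cap off the boundary with two discs to obtain a closed 2-connected manifold $\widehat X$. It is spin, so it bounds a spin 8-manifold by (T1). By (T3), this 8-manifold can be taken 3-connected. By (T4), it is $D^8$ with 4-handles attached. Turning the handles upside down shows that surgery on a framed link of 3-spheres in $\widehat X$ produces $S^7$.

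Isotope this link off the two caps. Then move it into the interior of $V$ by Lemma 4.1, and perform the surgeries. They leave $M\times[0,1]$ and $\partial X$ untouched. They turn $X$ into the complement of two disjoint open discs in $S^7$, which is $S^6\times[0,1]$.

We have obtained a concordance between $hf$ and $h'f'$, for some orientation-preserving diffeomorphisms $h,h'$ of $S^6$. By the disc theorem, the restriction of $h$ to a ball containing $f(M)$ is isotopic to the inclusion. So $hf$ is isotopic to $f$, and likewise $h'f'$ to $f'$. Now apply (T5). ∎

## 5. The effect of the choices

We continue to fix $L$ and $\phi$. We also write $\rho$ for the reduction $\mathbb Z^n\oplus G_n\to H\oplus G$.

### 5.1. Connected sums and twists

**Lemma 5.1.** *Let $(C_F,\psi)$ be a filling, where $F$ is a tube for $f$. Let $g$ be a framed link of spheres. Then $L(f\#g)=L$, and $f\#g$ has a tube $F'$ and a filling $(C_{F'},\psi')$ with*

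$$d(C_F,C_{F'})=\rho\,\chi(X_g,\xi).$$

*Proof.* The connected sum takes place in a 6-ball $D$ that meets $f(M)$ in $n$ standard parallel discs $f(B_i)$. After an isotopy, we may assume that $D$ meets the tube in their standard framed neighbourhoods.

Deleting such a standard ball from $(S^6,g)$ leaves a ball containing $n$ framed discs. Substituting this ball for $D$ gives $f\#g$ and a tubular neighbourhood $F'$. It agrees with $F$ over $M^\circ$, so it is a tube.

Let $E_0$ and $E_g$ be the exteriors in $D$ of the old and new discs. The framings identify their boundaries, and $C_{F'}$ is obtained from $C_F$ by replacing $E_0$ with $E_g$.

The manifold $E_0$ is a boundary sum of $n$ copies of $S^2\times D^4$. Thus $E_0$ and $\partial E_0$ are simply connected, with $H_2$ freely generated by the meridians. The same holds for $E_g$, by general position and the exact sequence of $(D,E_g)$. Hence $\psi|_{\partial E_0}$ extends over $E_g$.

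This defines an extension $\psi'$ of $\phi$ that agrees with $\psi$ outside $D$. Lemma 2.3 gives $L(f\#g)=L$. By (4),

$$d(C_F,C_{F'})=\rho\,\chi(E_g\cup-E_0,\xi),\tag{5}$$

where $\xi$ on the right is the integral basis dual to the meridians.

The manifold $E_g\cup-E_0$ depends only on the framed discs obtained from $g$. To find its characteristic numbers, apply (5) to the trivial link $g_0$ with its standard framing, in place of $f$. Comparing both exteriors with the filling $\bigsqcup D^4\times S^2$ gives

$$\chi(E_g\cup-E_0,\xi)=\chi(X_g,\xi)-\chi(X_{g_0},\xi).$$

The last term vanishes, because $X_{g_0}$ is a connected sum of copies of $S^2\times S^4$. ∎

**Lemma 5.2.** *Let $(C_F,\psi)$ be a filling. For every twist $F'$ of $F$ there is a filling $(C_{F'},\psi')$ with $d(C_F,C_{F'})\in H\oplus0$. Every element of $H\oplus0$ arises in this way.*

*Proof.* A twist by $\pm1$ over $B_i$ is the connected sum with the trivial link whose $i$-th framing is changed by a generator of $\pi_3(SO(3))$. The $S^2$-bundle over $S^4$ clutched by a generator is the twistor fibration $\mathbb{CP}^3\to S^4$.

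So, up to orientation, $X_g$ is the connected sum of $\mathbb{CP}^3$ and $n-1$ copies of $S^2\times S^4$, with $\xi_i$ a generator of $H^2(\mathbb{CP}^3)$. Since $p_1(\mathbb{CP}^3)=4\xi_i^2$, Lemma 5.1 gives $d=(\pm e_i,0)$.

Opposite twists give opposite signs, because the two bundles differ by a reflection of $S^4$. The general case follows by iteration. ∎

### 5.2. Changing the extension

Let $t$ generate $H^1(S^1;\mathbb Z)$. Note that

$$H^1(Y;H)=H^1(M;H)=\bigoplus_{i,j}H^1(M_i;A_j).$$

A homotopy from $\phi$ to itself defines a map $Y\times S^1\to K$. Its class is $\xi^L+\alpha t$ for a unique $\alpha\in H^1(M;H)$. Every $\alpha$ occurs, and $\alpha$ is additive under concatenation. By (4), applied to three copies of $Y\times[0,1]$, the map

$$\tau:H^1(M;H)\to G,\qquad\tau(\alpha)=\gamma(Y\times S^1,\ \xi^L+\alpha t),$$

is a homomorphism.

**Lemma 5.3.** *For $\alpha\in H^1(M_i;A_j)$ we have $\tau(\alpha)=\pm\tau_{ij}(\alpha)$. Hence the image of $\tau$ is $S_L$.*

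*Proof.* For $i'\ne i$, the class on $Y_{i'}\times S^1$ extends over $Y_{i'}\times D^2$. So only $T=Y_i\times S^1$ contributes.

Write $\theta=\theta_i$. Orient $T$ so that $\langle\theta vt,[T]\rangle=\langle v,[M_i]\rangle$ for degree 3 classes $v$. This choice affects only the overall sign. The components of our class on $T$ are

$$\eta_k=\delta_{ki}\theta+\delta_{kj}\alpha t+L_{ik}.$$

Put $\ell_k=\langle\alpha L_{ik},[M_i]\rangle\in A_{ijk}$.

*Triple products.* We have $\theta^2=0$ and $t^2=0$, and a product of two classes $L_{ik}$ vanishes for dimensional reasons. So a non-zero term in $\eta_p\eta_q\eta_s$ has one factor $\theta$, one factor $\alpha t$, and one factor $L_{ik}$.

Thus $\langle\eta_p\eta_q\eta_s,[T]\rangle\in A_{pqs}$ is zero unless $(p,q,s)$ is a rearrangement of $(i,j,k)$ for some $k$. In that case it equals

$$\ell_k,\qquad2\ell_k,\qquad\text{or}\qquad6\ell_k,$$

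according as the triple has three, two or one distinct entries.

The stable tangent bundle of $T$ is pulled back from $M_i$, so $p_1(T)=0$. Hence $r_p=\langle\eta_p^3,[T]\rangle/6$. Also, $\lambda_{pq}$ is the ordinary triple product $\langle\eta_p\eta_q^2,[T]\rangle$ unless $p\in\mathcal O$ and $q\in\mathcal N$.

It follows that $\gamma(T,\eta)$ agrees with $\sum_k\ell_kb_{ijk}$ in all coordinates except possibly the $\mathbb Z_4$-valued ones. The term $\varepsilon_{ij}(\alpha)$ is supported on those exceptional coordinates.

*The $\mathbb Z_4$-valued coordinates.* Let $p\in\mathcal O$ and $q\in\mathcal N$. If $j=q$, then $\alpha t$ is pulled back from the suspension of $M_i$ with a disjoint base point. Lemma 2.2 then gives $\wp(\alpha t)=\iota(\alpha^3t)$. Also $\wp L_{iq}=0$ for dimensional reasons. Using (3) and the sum formula in (T2), we get

$$\wp\eta_q=\iota\Big(\delta_{qi}\,\theta(L_{iq}+w^2)+\delta_{qj}\,(\alpha L_{iq}+\alpha^3)t+\delta_{qi}\delta_{qj}\,\theta\alpha t\Big).$$

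Multiply by $\eta_p$, and keep the terms that contain each of $\theta$ and $t$ exactly once. In $\mathbb Z_4$ this gives

$$\lambda_{pq}=\begin{cases}2\big(\ell_q+\langle\alpha w^2,[M_i]\rangle\big),&(i,j)=(q,p),\\ 2\big(\ell_q+\langle\alpha^3,[M_i]\rangle\big),&(i,j)=(p,q),\\ 2\ell_p,&(i,j)=(q,q),\\0,&\text{otherwise.}\end{cases}\tag{6}$$

This is the $\lambda_{pq}$-coordinate of $\sum_k\ell_kb_{ijk}+\varepsilon_{ij}(\alpha)$. ∎

**Lemma 5.4.** *Fix a filling $(C_F,\psi)$. As $\psi'$ ranges over the extensions of $\phi$ to $C_F$, the element $d_G((C_F,\psi),(C_F,\psi'))$ ranges over exactly $S_L$.*

*Proof.* By Lemma 2.3, both $\psi$ and $\psi'$ represent $\xi$. So there is a homotopy $h:C_F\times[0,1]\to K$ between them. Its restriction to $Y\times[0,1]$ is a homotopy from $\phi$ to itself, with some class $\alpha$. By homotopy extension, every $\alpha$ arises for some $\psi'$ and $h$.

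The boundary of $(C_F\times[0,1],h)$ is null-bordant. Replacing the homotopy on $Y\times[0,1]$ by the constant one turns this boundary into $(C_F,\psi')\cup-(C_F,\psi)$. By (4),

$$d_G((C_F,\psi),(C_F,\psi'))=\pm\tau(\alpha),\tag{7}$$

with a sign that depends only on orientation conventions. Apply Lemma 5.3. ∎

## 6. Proofs of the results

### Proof of Theorem 1

**Part (I).** By Lemma 2.3 and Proposition 4.2, $L$ is realized if and only if a filling exists. This means that $[Y,\xi^L]=0$ in $\Omega_5(K)$. By Proposition 3.1(a), we must evaluate $\xi^L_pSq^1\xi^L_q$ for $p<q$ in $\mathcal N$.

On $Y_i$ with $i\ne p,q$, this class comes from $M_i$, so it vanishes. On $Y_p$, Wu's formula gives

$$\langle(\theta_p+L_{pp})Sq^1L_{pq},[Y_p]\rangle=\langle Sq^1L_{pq},[M_p]\rangle=\langle wL_{pq},[M_p]\rangle.$$

On $Y_q$, formula (3) gives

$$\langle L_{qp}(w\theta_q+Sq^1L_{qq}),[Y_q]\rangle=\langle wL_{qp},[M_q]\rangle.$$

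The sum is zero for all $p<q$ exactly when (1) holds.

**The difference invariant.** Suppose that $L(f)=L(f')=L$. Choose tubes and extensions of $\phi_L$, and put

$$\delta(f,f')=\gamma\big(C_{F'}\cup_Y-C_F,\ \psi'\cup\psi\big)\ \bmod S_L.\tag{8}$$

By Lemma 2.1, any two choices for the same isotopy class are related by three operations:

* an ambient isotopy, which gives an isomorphic filling;
* a twist, with the extension supplied by Lemma 5.2, which has $d_G=0$;
* a change of extension, which has $d_G\in S_L$ by Lemma 5.4.

So $\delta(f,f')\in G/S_L$ depends only on the two isotopy classes. By (4), it satisfies $\delta(f,f'')=\delta(f,f')+\delta(f',f'')$.

Suppose that $\delta(f,f')=0$. By Lemma 5.4, we can change $\psi'$ so that $d_G(C_F,C_{F'})=0$. By Lemma 5.2, we can then twist $F'$ so that $d(C_F,C_{F'})=0$. Proposition 4.3 shows that $f$ and $f'$ are isotopic. Thus

$$\delta(f,f')=0\iff f\text{ and }f'\text{ are isotopic}.\tag{9}$$

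**Links of spheres.** Let $M$ be a union of $n$ spheres. Then $L=0$ and $S_L=0$, and tubes are framings. Let $C_0=\bigsqcup D^4\times S^2$ be the standard filling, and $C_g$ the exterior of a framed link $g$.

By definition, $\kappa(g)=d_G(C_0,C_g)$. This vanishes for the standard framed trivial link $g_0$. Hence $\kappa(g)=\delta(g_0,g)$. So $\kappa$ is independent of the framing, and it is injective by (9). It is additive by Lemma 5.1.

By Proposition 3.1(b), every element of $G_n$ has the form $\gamma(X,\xi)$. Applying Proposition 4.2 to the filling $C_0\sqcup X$ gives a link $g$ with $\kappa(g)=\gamma(X,\xi)$. So $\kappa$ is an isomorphism onto $G_n$.

**Parts (II) and (III).** For general $M$, Lemma 5.1 gives

$$L(f\#g)=L(f),\qquad\delta(f,f\#g)=\rho\kappa(g)\bmod S_{L(f)}.$$

Together with (9) and additivity, this proves (III) and the "if" part of (II).

Suppose that $L(f)=L(f')$. Since $\rho\kappa$ is onto, there is a link $g$ with $\delta(f,f\#g)=\delta(f,f')$. Then $\delta(f\#g,f')=0$, so $f'$ is isotopic to $f\#g$. ∎

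### Proof of Corollary 2

1. Here $G=0$ and condition (1) is empty.

2. There are $4^{\beta_1+\beta_2}$ families $L$. Condition (1) is a single linear equation. It is non-trivial by Poincaré duality, since $w\ne0$. We have $G=\mathbb Z_2$ and all $b_{ijk}$ vanish. So half of the families are realized, each by exactly two isotopy classes.

3. If $\mathcal O=\emptyset$, then $G$ and the set of families $L$ are finite. If $p\in\mathcal O$, take $L=0$, which satisfies (1). The coordinate $r_p$ vanishes on $S_0$, so $G/S_0$ is infinite. ∎

### Proof of Theorem 3

Fix an embedding $f$ of $M$, and let $C=S^6\setminus f(M)$. The map $\xi:C\to K$ is 3-connected, and $M'$ has a spine of dimension at most 2. Hence $[M',C]=H^2(M';H)$.

The Stiefel manifold of 3-frames in $\mathbb R^6$ is 2-connected. By the Smale–Hirsch theorem [Hi], each homotopy class of maps $M'\to C$ therefore contains exactly one regular homotopy class of immersions.

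Since $2+2+1<6$, a generic immersion is injective on the spine, and so is a generic regular homotopy at each time. They are therefore, respectively, an embedding and an isotopy on a small neighbourhood of the spine. The manifold $M'$ can be isotoped within itself into any such neighbourhood.

So isotopy classes of embeddings $M'\to C$ correspond bijectively to $H^2(M';H)$. Ambient isotopies carry the class $\xi$ of one complement to that of the other. The theorem now follows from isotopy extension. ∎

## 7. Examples and comparison with earlier work

### 7.1. Examples

**The stabilizer is not determined by pairs of components.** Let $M=(S^1\times S^2)\sqcup S^3\sqcup S^3$, and choose $f$ with $(L_{11},L_{12},L_{13})=(0,1,1)$. Then

$$S_L=\langle\, b_{112}+b_{113},\ \ b_{122}+b_{123},\ \ b_{123}+b_{133}\,\rangle.$$

In $G/S_L$ we have $b_{122}=-b_{123}=b_{133}$, and this element has infinite order.

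Let $\kappa(g_m)=mb_{122}$. The link $g_m$ is a two-component link together with a split trivial third component. The embeddings $f\#g_m$, for $m\in\mathbb Z$, are pairwise non-isotopic. Yet their restrictions to any two components are isotopic, because $b_{122}$ lies in the stabilizer for the first two components.

**Both correction terms occur.** Let $M_1$ be orientable, $M_2$ non-orientable, and $L=0$. Then $G\cong\mathbb Z\oplus\mathbb Z_4$, and $S_0$ is generated by the terms $\varepsilon_{ij}$ alone. Write $S^1\tilde\times S^2$ for the non-orientable $S^2$-bundle over $S^1$.

| $M_1$ | $M_2$ | $G/S_0$ |
|---|---|---|
| $S^3$ | $S^1\tilde\times S^2$ | $\mathbb Z\oplus\mathbb Z_4$ |
| $\mathbb{RP}^3$ | $S^1\tilde\times S^2$ | $\mathbb Z\oplus\mathbb Z_2$ |
| $S^3$ | $S^1\times\mathbb{RP}^2$ | $\mathbb Z\oplus\mathbb Z_2$ |

The second row comes from $\alpha^3\neq0$, and the third from $\alpha w^2\ne0$.

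### 7.2. Relation to the Whitney invariants

This comparison is not used in the proofs. Let $M$ be orientable.

For $i\ne j$, the class $L_{ij}(f)$ is Poincaré dual to the intersection of $f(M_i)$ with a 4-chain bounded by $f(M_j)$. For $n=2$ these are, up to sign, the invariants $L_1,L_2$ of [Av].

The Whitney invariants $W_i$ of [Sk, Av] are measured from a base embedding $f^0$ with image in $S^5$. Frame $f^0$ with first vector normal to $S^5$, and let $\mathfrak s$ be the induced spin structure. Then $L(f^0)=0$.

An embedding $f$ of $M_i$ can be isotoped to agree with $f^0$ outside $B_i$ [Sk, §1]. Away from $B_i$, the class $L_{ii}(f)$ is then given by linking with the cycle $f(B_i)-f^0(B_i)$. Up to sign, this is Poincaré dual to $W_i(f)$ as defined in [Sk, §1].

So for orientable $M$ with $n=1$ or $n=2$, Theorem 1 recovers the theorems of Skopenkov and Avvakumov. Neither theorem is used in its proof.
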